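\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\gnd}{\mathbb{G}_{n,d}}
\newcommand{\eps}{\varepsilon}

\title{Lower Bounds for Cohomological Consistency\\ Through the Graph Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, elementary proof of the theorem of Conneryd, Ghannane, and Pang [SODA 2026] that random regular graphs of large chromatic number fool linearly many levels of the cohomological $k$-consistency algorithm for $3$-colorability. The solutions that the algorithm asks for come from one explicit product formula, and no ideal reduction or proof complexity is involved. For $d$-regular graphs on $n$ vertices, the argument also improves the level bound from $d^{-O(d)}n$ to $2^{-O(d)}n$.
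\end{abstract}

\section{Introduction}

A \emph{constraint satisfaction problem (CSP)} asks whether an input structure has a homomorphism to a fixed template. Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20} proved that every such problem with a finite template is either tractable or NP-complete. No such classification is known for \emph{promise CSPs}, where instances with a solution must be told apart from instances that lack even a weaker kind of solution. The standard example is \emph{approximate graph coloring}~\cite{GJ76}, or \emph{$c$ vs.\ $\ell$-coloring}: for $\ell\ge c\ge 3$, distinguish $c$-colorable graphs from graphs that are not $\ell$-colorable. This problem was recently shown to be NP-hard for all constants $c$ and $\ell$~\cite{FMW26,Ope26}. Our subject is unconditional lower bounds on random graphs, which those reductions do not address.

\subsection{CSP Hierarchies}

Many general-purpose algorithms for CSPs combine local reasoning with linear equations over the integers~\cite{BGWZ20,DO24,BHZ26}. They come in \emph{hierarchies}, whose $k$-th level works with partial solutions on $k$ variables. Among the strongest is the \emph{cohomological $k$-consistency} algorithm of \'O~Conghaile~\cite{OC22}. It keeps a partial solution only if that solution extends to a consistent family of integer combinations of the partial solutions that are still kept. Lichter and Pago~\cite{LP25} found a tractable CSP that defeats several other affine hierarchies but is solved by this one.

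\subsection{Lower Bounds for CSP Hierarchies}

Plain $k$-consistency needs a linear number of levels for approximate graph coloring~\cite{AD22,CN25}. Ciardo and \v{Z}ivn\'y~\cite{CZ23,CZ24} ruled out every constant level of the hierarchies that combine integer equations with linear or semidefinite programming. Building on~\cite{CNP24}, Chan and Ng~\cite{CN25} proved linear lower bounds for cohomological $k$-consistency on random instances of a class of CSPs that does not include graph coloring. Through reductions they also covered $c$ vs.\ $\ell$-coloring for restricted values of $c$ and $\ell$.

Conneryd, Ghannane, and Pang~\cite{CGP26} then obtained a linear lower bound for all $\ell\ge c\ge3$, on random regular graphs. Theirs is the only proof of this result that we know of, and it passes through proof complexity. It starts from the polynomial calculus lower bound of Conneryd, de Rezende, Nordstr\"om, Pang, and Risse~\cite{CdRNPR23}, which builds on Romero and Tun\c{c}el~\cite{RT22} and uses the Alekhnovich--Razborov method~\cite{AR03} to assemble a \emph{pseudo-reduction operator} from reductions modulo local ideals. It then shows, using the lex game~\cite{FRR06}, that this operator has integer coefficients, and finally converts the operator into solutions for the algorithm. The concluding section of~\cite{CGP26} asks for a proof without pseudo-reduction operators.

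\subsection{Our Contributions}

We give such a proof, with a better dependence on the degree.

\begin{theorem}[Informal]
\label{th:informal}
With high probability, a random $d$-regular graph on $n$ vertices has chromatic number greater than $d/(4\log d)$, and yet cohomological $k$-consistency for $3$-colorability accepts it at every level $k\le 2^{-O(d)}n$.
\end{theorem}

The formal statement is Theorem~\ref{th:main}. It contains the main theorem of~\cite{CGP26} (Theorem~1.1 there, stated formally as Theorem~6.1), which has the bound $k\le d^{-O(d)}n$ and assumes $6d^3\le\log n$. For constant $d$ both bounds are linear in $n$, which is optimal.

The proof rests on one interpolation identity and one count of edges, and it uses no lemma of~\cite{CGP26} or~\cite{CdRNPR23}. We quote two classical facts about random regular graphs. One is the probability that a random pairing is a simple graph. The other is an upper bound on the chromatic number, needed only for the improvement from $d^{-O(d)}$ to $2^{-O(d)}$. We do not revisit the other results of~\cite{CGP26}, namely the general transfer from pseudo-reduction operators and its application to lax and null-constraining CSPs.

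\subsection{Technical Overview}

We must put weights on the proper $3$-colorings of small vertex sets so that the weights sum to $1$, agree under marginalization, and are integers. Negative weights are allowed.

\paragraph{Signed Weights:}
Orient the graph, represent the colors by three distinct nonzero field elements $z_1,z_2,z_3$ with sum zero, and give a coloring $\sigma$ the weight
\[
\prod_{v}\pi_{\sigma(v)}\prod_{u\to v}\Bigl(1-\frac{z_{\sigma(u)}}{z_{\sigma(v)}}\Bigr).
\]
The second product is a normalization of the graph polynomial, whose relation to orientations was studied by Alon and Tarsi~\cite{AT92}. It vanishes on improper colorings. For suitable $\pi_1,\pi_2,\pi_3$, summing over the color of a vertex simply deletes that vertex from the formula, provided that it has degree at most one or is a sink of degree two. We call such vertices \emph{light}.

\paragraph{Closure:}
Small subgraphs of a random graph are so sparse that they contain vertices of degree at most one or long paths of degree-two vertices. If we orient the edges according to a proper coloring with $q$ colors, every path much longer than $q$ contains a sink. So light vertices are plentiful, and any small set containing $S$ can be peeled down to $O(q|S|)$ vertices without touching $S$. This leads to a closure of $S$, and to consistent marginals.

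Ordering the vertices by color classes is an idea of Romero and Tun\c{c}el~\cite{RT22}, which was applied to sparse random graphs in~\cite{CdRNPR23}. Defining product weights on closures and proving consistency by peeling follows Benabbas, Georgiou, Magen, and Tulsiani~\cite{BGMT12}, and our closure is modeled on those of~\cite{KMOW17,CNP24,CN25}. The new ingredient is a choice of weights that makes this scheme work for graph coloring.

\paragraph{Integrality:}
Taking the $z_a$ to be the cube roots of unity gives $\pi_a=1/3$, which leaves denominators. We take $(z_1,z_2,z_3)=(1,t,-1-t)$ for an indeterminate $t$ instead. All denominators are then primitive polynomials, and B\'ezout's identity removes them. This is a variant of the coprime-denominator argument of Berkholz and Grohe~\cite{BG17}.

\subsection{Paper Organization}

Section~\ref{sec:prelims} defines the algorithm. Section~\ref{sec:weights} constructs the weights, and Section~\ref{sec:closure} the closure. Section~\ref{sec:coloring} combines them to prove the theorem, and Section~\ref{sec:concluding} lists open questions.

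\section{Preliminaries}
\label{sec:prelims}

Logarithms are natural, $[n]=\{1,\dots,n\}$, and levels $k$ are positive integers. ``With high probability'' means with probability tending to $1$ as $n\to\infty$.

\subsection{Graphs and Sparsity}

For a simple graph $G=(V,E)$ and $U\subseteq V$, we write $G[U]$ for the induced subgraph and $E(U)$ for its edge set. The chromatic number is $\chi(G)$. The graph is \emph{$(s,\eps)$-sparse} if $|E(U)|\le(1+\eps)|U|$ whenever $|U|\le s$. For $dn$ even, $\gnd$ denotes the uniform distribution on $d$-regular graphs with vertex set $[n]$.

Let $f$ be a function on the maps $U\to[3]$. Its \emph{marginal} on $Y\subseteq U$ sends $\psi\colon Y\to[3]$ to the sum of $f(\sigma)$ over all $\sigma$ extending $\psi$. A marginal of a marginal of $f$ is again a marginal of $f$.

\subsection{Cohomological \texorpdfstring{$k$}{k}-Consistency}

We use the formulation of~\cite{CGP26}, specialized to $c$-colorability. A \emph{collection} $\cH$ assigns to each $X\subseteq V$ with $|X|\le k$ a set $\cH(X)$ of proper $c$-colorings of $G[X]$. It is \emph{$k$-consistent} if restriction maps $\cH(Y)$ onto $\cH(X)$ whenever $X\subseteq Y$ and $|Y|\le k$. The linear system $L_k(\cH)$ has a variable $x_{Y,\psi}$ for each $\psi\in\cH(Y)$, and the equations
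\begin{subequations}
\begin{align}
\sum_{\psi\in\cH(Y)}x_{Y,\psi}&=1 &&\text{for } |Y|\le k, \label{eq:total}\\
\sum_{\psi'\in\cH(Y'):\ \psi'|_Y=\psi}x_{Y',\psi'}&=x_{Y,\psi} &&\text{for } Y\subseteq Y',\ |Y'|\le k,\ \psi\in\cH(Y). \label{eq:marginal}
\end{align}
\end{subequations}
A solution is \emph{pinned at} $\varphi\in\cH(X)$ if $x_{X,\varphi}=1$ and $x_{X,\psi}=0$ for all other $\psi\in\cH(X)$.

The algorithm starts with the collection $\cK$ of all proper $c$-colorings of sets of size at most $k$, and repeats two steps until nothing changes:
\begin{enumerate}
\item Replace $\cK$ by its largest $k$-consistent subcollection.
\item Delete every $\varphi$ for which $L_k(\cK)$ has no integer solution pinned at $\varphi$.
\end{enumerate}
It accepts if no $\cK(X)$ is empty at the end. The following standard criterion is all we need about it.

\begin{lemma}
\label{lem:accept}
Let $\cH$ be a collection that contains the empty map and is closed under restriction. If $L_k(\cH)$ has an integer solution pinned at $\varphi$ for every $\varphi$ in $\cH$, then the algorithm accepts $G$.
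\end{lemma}

\begin{proof}
Let $\varphi\in\cH(X)$ and $X\subseteq Y$ with $|Y|\le k$. In a solution pinned at $\varphi$, the values of the extensions of $\varphi$ in $\cH(Y)$ sum to $1$, so there is at least one extension. Thus $\cH$ is $k$-consistent, and taking $X=\varnothing$ shows that no $\cH(Y)$ is empty.

The inclusion $\cH\subseteq\cK$ holds at the start, and step~1 preserves it. So does step~2, because a solution of $L_k(\cH)$ padded with zeros solves $L_k(\cK)$. Indeed, if $\psi$ is not in $\cH$ then neither is any extension of $\psi$, so~\eqref{eq:marginal} reads $0=0$.
\end{proof}

\section{Signed Weights and the Graph Polynomial}
\label{sec:weights}

A polynomial in $\Z[t]$ is \emph{primitive} if its coefficients have greatest common divisor $1$. Products of primitive polynomials are primitive by Gauss's lemma, so
\[
R=\{f/g : f,g\in\Z[t],\ g\text{ primitive}\}
\]
is a subring of $\Q(t)$. It is enough to find weights in this ring.

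\begin{lemma}[Integrality lemma]
\label{lem:integrality}
Let $A$ be an integer matrix and $b$ an integer vector. If $Ax=b$ has a solution over $R$, then it has one over $\Z$.
\end{lemma}

\begin{proof}
Clearing denominators gives $Ay=gb$, where $g=\sum_i g_it^i$ is primitive and $y=\sum_i y_it^i$ for integer vectors $y_i$. Comparing coefficients, $Ay_i=g_ib$ for all $i$. Choose integers $\lambda_i$ with $\sum_i\lambda_ig_i=1$, and take $x=\sum_i\lambda_iy_i$.
\end{proof}

Now set
\[
(z_1,z_2,z_3)=(1,\ t,\ -1-t),\qquad \pi_a=\frac{z_a^2}{\prod_{b\ne a}(z_a-z_b)}\quad(a\in[3]).
\]
Up to sign, the differences $z_a-z_b$ are $t-1$, $t+2$, and $2t+1$. These are primitive, as are the $z_a$. Hence $\pi_a$, $z_a$, and $1/z_a$ all lie in $R$.

\begin{lemma}
\label{lem:moments}
We have $\sum_a\pi_a=1$, and $\sum_a\pi_az_a^{\,j}=0$ for $j\in\{-2,-1,1\}$.
\end{lemma}

\begin{proof}
By Lagrange's formula, $\sum_a\pi_az_a^{\,j}$ is the coefficient of $z^2$ in the polynomial of degree at most two that agrees with $z^{j+2}$ at $z_1,z_2,z_3$. For $j=-2,-1,0$ this polynomial is $1$, $z$, $z^2$, respectively. For $j=1$ it is $z^3-\prod_a(z-z_a)$, in which $z^2$ has coefficient $z_1+z_2+z_3=0$.
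\end{proof}

Fix an orientation of $G$, and write $u\to v$ for an edge directed from $u$ to $v$.

\begin{definition}[Light and heavy]
A vertex $v\in U$ is \emph{light in $U$} if, in $G[U]$, it has degree at most one, or it has degree two and both edges point to $v$. Otherwise $v$ is \emph{heavy in $U$}.
\end{definition}

Let $W\subseteq V$, and let $\tau$ be a proper $3$-coloring of $G[W]$. For $U\supseteq W$ and $\sigma\colon U\to[3]$ extending $\tau$, define
\begin{equation}
\label{eq:weight}
w_U(\sigma)=\prod_{v\in U\setminus W}\pi_{\sigma(v)}\prod_{(u\to v)\in E(U)\setminus E(W)}\Bigl(1-\frac{z_{\sigma(u)}}{z_{\sigma(v)}}\Bigr)\in R .
\end{equation}
If $\sigma$ does not extend $\tau$, put $w_U(\sigma)=0$. Then $w_W$ is the indicator function of $\tau$. Also, $w_U$ vanishes on improper colorings, since $\tau$ is proper and a monochromatic edge outside $E(W)$ contributes a zero factor.

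\begin{lemma}[Deleting a light vertex]
\label{lem:delete}
If $v\in U\setminus W$ is light in $U$, then the marginal of $w_U$ on $U\setminus\{v\}$ is $w_{U\setminus\{v\}}$.
\end{lemma}

\begin{proof}
Fix $\sigma\colon U\setminus\{v\}\to[3]$. We may assume that $\sigma$ extends $\tau$, since otherwise both sides vanish. The extension of $\sigma$ that gives $v$ the color $a$ has weight $w_{U\setminus\{v\}}(\sigma)\,\pi_aP(z_a)$, where $P$ collects the factors of the edges at $v$. Since $v$ is light, $P(z)$ has one of the forms
\[
1,\qquad 1-\alpha z,\qquad 1-\alpha z^{-1},\qquad (1-\alpha z^{-1})(1-\beta z^{-1}),
\]
with $\alpha,\beta\in R$ independent of $a$. In each case the constant term is $1$ and all other exponents lie in $\{-2,-1,1\}$. So $\sum_a\pi_aP(z_a)=1$ by Lemma~\ref{lem:moments}.
\end{proof}

\section{Closure in Sparse Graphs}
\label{sec:closure}

In this section $G$ is $(s,\frac1{12q})$-sparse and has a proper coloring $r\colon V\to[q]$. We direct each edge toward the endpoint with the larger value of $r$.

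\begin{definition}[Core]
A set $U\supseteq S$ is an \emph{$S$-core} if every vertex of $U\setminus S$ is heavy in $U$.
\end{definition}

A vertex is heavy exactly when it has at least three edges, or at least two edges one of which is outgoing. It therefore stays heavy when the set grows. In particular, the union of an $S$-core and an $S'$-core is an $(S\cup S')$-core.

\begin{lemma}[Core size lemma]
\label{lem:size}
If $U$ is an $S$-core and $|U|\le s$, then $|U|\le14q|S|$.
\end{lemma}

\begin{proof}
Put $\delta=1/(6q)$. Let each edge $u\to v$ of $G[U]$ distribute one unit of charge, giving $\frac12+\delta r(u)$ to $u$ and $\frac12-\delta r(u)$ to $v$. A vertex $v$ receives exactly $\frac12+\delta r(v)$ from each outgoing edge. From every edge at $v$, in either direction, it receives at least
\[
\tfrac12-\delta r(v)+\delta\ \ge\ \tfrac13+\delta .
\]
So three edges give $v$ at least $1+\delta$, and so do an outgoing edge and any second edge. Thus every heavy vertex receives at least $1+\delta$, and by sparsity
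\[
(1+\delta)(|U|-|S|)\le|E(U)|\le(1+\delta/2)|U| .
\]
Rearranging gives $|U|\le(2/\delta+2)|S|\le14q|S|$.
\end{proof}

Suppose that $|S|\le s/(28q)$, and consider the $S$-cores of size at most $s$. One of them is $S$ itself. By Lemma~\ref{lem:size} they all have size at most $s/2$, so the union of any two is again among them. Hence one of them contains all the others. We call it the \emph{closure} $\cl(S)$. The same lemma gives $\cl(\varnothing)=\varnothing$.

\begin{lemma}[Peeling lemma]
\label{lem:peel}
Let $S\subseteq S'$ with $|S'|\le s/(28q)$. Then $\cl(S)\subseteq\cl(S')$. Moreover, $\cl(S)$ can be obtained from $\cl(S')$ by repeatedly deleting a vertex that is light in the current set.
\end{lemma}

\begin{proof}
The set $\cl(S)\cup\cl(S')$ is an $S'$-core of size at most $s$, so it lies in $\cl(S')$. Now let $\cl(S)\subsetneq U\subseteq\cl(S')$. By maximality of $\cl(S)$, the set $U$ is not an $S$-core, so some $v\in U\setminus S$ is light in $U$. The vertices of $\cl(S)\setminus S$ are heavy in $\cl(S)$ and hence in $U$, so $v\notin\cl(S)$. Delete $v$ and repeat.
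\end{proof}

\section{Lower Bounds for Approximate Graph Coloring}
\label{sec:coloring}

We can now state and prove the full version of Theorem~\ref{th:informal}.

\begin{theorem}
\label{th:main}
There is an absolute constant $C$ with the following property. Let $d=d(n)$ satisfy $10\le d\le\log n$, and let $G\sim\gnd$. With high probability, $\chi(G)>d/(4\log d)$, and the cohomological $k$-consistency algorithm for $c$-colorability accepts $G$ for all $c\ge3$ and all $k\le2^{-Cd}n$. In particular, these levels do not solve $c$ vs.\ $\ell$-coloring on $n$-vertex graphs for any $3\le c\le\ell\le d/(4\log d)$.
\end{theorem}

The assumption $d\le\log n$ loses nothing, since for larger $d$ the level bound is below $1$ once $C\ge2$. Acceptance follows from a deterministic statement.

\begin{theorem}
\label{th:sparse}
Let $G$ be $q$-colorable and $(s,\frac1{12q})$-sparse. Then the cohomological $k$-consistency algorithm for $c$-colorability accepts $G$ for all $c\ge3$ and all $k\le s/(56q)$.
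\end{theorem}

\begin{proof}
Orient $G$ as in Section~\ref{sec:closure}. Every set of size at most $2k$ has a closure. For $|Y|\le k$, let $\cH(Y)$ consist of the restrictions to $Y$ of the proper $3$-colorings of $G[\cl(Y)]$. These are also proper $c$-colorings. The collection $\cH$ contains the empty map because $\cl(\varnothing)=\varnothing$, and it is closed under restriction because $\cl$ is monotone. By Lemmas~\ref{lem:accept} and~\ref{lem:integrality}, it suffices to solve $L_k(\cH)$ over $R$, pinned at a given $\varphi\in\cH(X)$.

Put $W=\cl(X)$, choose a proper $3$-coloring $\tau$ of $G[W]$ extending $\varphi$, and define the weights $w_U$ by~\eqref{eq:weight}. For $|Y|\le k$, let $U_Y=\cl(X\cup Y)\supseteq W$, and let $\mu_Y$ be the marginal of $w_{U_Y}$ on $Y$. We check that $x_{Y,\psi}=\mu_Y(\psi)$ is the required solution.

\emph{Support.} If $\mu_Y(\psi)\ne0$, then $\psi$ extends to a proper $3$-coloring of $G[U_Y]$. Since $U_Y\supseteq\cl(Y)$, we get $\psi\in\cH(Y)$. So it makes no difference whether we sum over $\cH(Y)$ or over all maps $Y\to[3]$.

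\emph{Consistency.} Let $Y\subseteq Y'$ with $|Y'|\le k$. By Lemma~\ref{lem:peel}, we can pass from $U_{Y'}$ to $U_Y$ by deleting light vertices. None of them is in $W$, as $W\subseteq U_Y$. By Lemma~\ref{lem:delete}, $w_{U_Y}$ is a marginal of $w_{U_{Y'}}$. Hence $\mu_Y$ is a marginal of $\mu_{Y'}$, which is~\eqref{eq:marginal}.

\emph{Pinning and normalization.} Since $U_X=U_\varnothing=W$ and $w_W$ is the indicator of $\tau$, the function $\mu_X$ is the indicator of $\varphi$, and $\mu_\varnothing$ has the value $1$. Consistency for $\varnothing\subseteq Y$ now gives~\eqref{eq:total}.
\end{proof}

It remains to check that random regular graphs are sparse and have large chromatic number. Both facts are well known, and we include the usual first-moment proofs. The first uses a switching in the style of McKay~\cite{McK81}. In both lemmas, $G\sim\gnd$ with $10\le d\le\log n$, and $n$ is sufficiently large.

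\begin{lemma}
\label{lem:random-sparse}
Let $0<\eps\le1/12$ and $s=d^{-3/\eps}n$. Then $G$ is $(s,\eps)$-sparse with probability at least $1-2s^{-\eps}$.
\end{lemma}

\begin{proof}
We first show that every set $F$ of at most $dn/8$ vertex pairs satisfies
\begin{equation}
\label{eq:edges}
\Pr[F\subseteq E]\le(2d/n)^{|F|} .
\end{equation}
Take a $d$-regular graph containing $F$ and one further given edge $uv$. Choose an ordered edge $(u',v')$ outside $F$ such that $u'$ is neither equal nor adjacent to $u$, and $v'$ is neither equal nor adjacent to $v$. There are at least $dn-2|F|-2d(d+1)\ge dn/2$ choices. Replacing $uv,u'v'$ by $uu',vv'$ gives a simple $d$-regular graph containing $F$, and each such graph arises in at most $d^2$ ways. Thus $\Pr[F\cup\{uv\}\subseteq E]\le(2d/n)\Pr[F\subseteq E]$, and~\eqref{eq:edges} follows by induction.

For $1\le j\le s$, put $m=\lceil(1+\eps)j\rceil$. Then $m\le dn/8$ and $edj/n\le1$. By~\eqref{eq:edges}, the probability that some $j$ vertices span at least $m$ edges is at most
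\[
\Bigl(\frac{en}{j}\Bigr)^{j}\Bigl(\frac{ej^2}{2m}\cdot\frac{2d}{n}\Bigr)^{m}
\le\Bigl(\frac{en}{j}\Bigr)^{j}\Bigl(\frac{edj}{n}\Bigr)^{(1+\eps)j}
=\bigl(e^{2+\eps}d^{\eps-2}(j/s)^{\eps}\bigr)^{j}
\le j\,2^{-j}s^{-\eps}.
\]
The last step uses $e^{2+\eps}d^{\eps-2}\le1/2$ and $j\le s$. Summing over $j$ gives $2s^{-\eps}$.
\end{proof}

\begin{lemma}
\label{lem:random-chromatic}
With high probability, $\chi(G)>d/(4\log d)$.
\end{lemma}

\begin{proof}
It suffices to exclude independent sets of size $h=\lceil4n\log d/d\rceil$. Give each vertex $d$ half-edges and pair all half-edges uniformly at random. For $d=o(\sqrt n)$, the resulting multigraph is simple with probability $e^{-O(d^2)}$~\cite{MW91}, and conditioned on this it has distribution $\gnd$.

Fix $h$ vertices and reveal the partners of their $hd$ half-edges one at a time. If the first $i$ partners lie outside the set, then the next lies inside with probability at least $(hd-i-1)/(dn)$. So the set is independent with probability at most $\exp\bigl(-\binom{hd}{2}/(dn)\bigr)$. The expected number of independent sets of size $h$ is therefore at most
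\[
\Bigl(\frac{en}{h}\,e^{-(hd-1)/(2n)}\Bigr)^{h}\le\Bigl(\frac{e^{1+1/(2n)}}{4d\log d}\Bigr)^{h}\le d^{-h}\le e^{-n/d}.
\]
This still tends to zero after multiplication by $e^{O(d^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{lem:random-chromatic} gives the bound on $\chi(G)$. Let $q=q(n)\le d+1$ be an integer such that $G$ is $q$-colorable with high probability. We claim that, with high probability, $G$ is accepted at all levels $k\le d^{-72q}n$.

We may assume $n\ge d^{72q}$, since otherwise there are no such levels. As $d\ge\max\{10,q-1\}$, this forces $q=o(\log n)$. Put $\eps=1/(12q)$ and $s=d^{-36q}n\ge\sqrt n$. By Lemma~\ref{lem:random-sparse}, $G$ fails to be $(s,\eps)$-sparse with probability at most $2n^{-1/(24q)}=o(1)$. Since $d^{-72q}n\le s/(56q)$, Theorem~\ref{th:sparse} proves the claim.

Greedy coloring allows $q=d+1$. This already gives acceptance for all $k\le d^{-80d}n$, which is the theorem of~\cite{CGP26}. For the stronger bound, we use the known fact that there is an absolute constant $C_0$ such that $\chi(G)\le C_0d/\log d$ with high probability, throughout our range of $d$~\cite{FL92,CFRR02}. Taking $q=\min\{d+1,\lfloor C_0d/\log d\rfloor\}$ gives $d^{-72q}\ge e^{-72C_0d}$, so $C=72C_0/\log2$ works.
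\end{proof}

\section{Concluding Remarks}
\label{sec:concluding}

We have shown that local sparsity and a bound on the chromatic number suffice to fool cohomological $k$-consistency for $3$-colorability, with solutions given by the formula~\eqref{eq:weight}. Theorem~\ref{th:sparse} assumes nothing about degrees or girth.

Is the lower bound true for $k$ as large as $n/d^{O(1)}$? Our exponential loss in $d$ comes from requiring sparsity with $\eps$ of order $1/\chi(G)$, in order to cope with long directed paths. Every orientation has a directed path on $\chi(G)$ vertices, so a different orientation alone is unlikely to help.

The extension to approximate graph homomorphism, raised in~\cite{CGP26}, is also not settled here. Theorem~\ref{th:sparse} applies to graphs with triangles, so it cannot hold as stated with a longer odd cycle as the template. It would be interesting to know whether graphs of large girth carry similar product weights for those templates.

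\end{document}
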